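\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Mq}{\mathcal{M}_{\theta}^q(\alpha)}
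\newcommand{\Ms}{\mathcal{M}_{\theta}^q(\alpha)^{\mathrm{s}}}
\newcommand{\Qdbl}{Q^{\mathrm{dbl}}}
\newcommand{\lay}{^{\mathrm{lay}}}
\newcommand{\inv}{^{-1}}
\newcommand{\Pbar}{\overline{P}}

\begin{document}

\title[Pure Cohomology of Multiplicative Quiver Varieties]{A Short Proof that the Pure Cohomology of Multiplicative Quiver Varieties is Tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of McGerty and Nevins states that tautological classes generate the pure cohomology of any connected open subset of the stable locus of a multiplicative quiver variety. We give a short proof for all quivers, parameters, dimension vectors and stability conditions. Treating the partial products of the multiplicative moment map as independent arrows makes the defining relations at most quadratic. The duality needed on the boundary of a compactification then becomes a few lines of linear algebra, and the theorem follows from the Thom--Porteous formula on a smooth variety.
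\end{abstract}

\maketitle

\section{Introduction}
Consider a finite quiver $Q=(I,\Omega)$ and a parameter $q\in(\C^\times)^I$, and let $\Lambda^q$ be the {\em multiplicative preprojective algebra} of Crawley-Boevey and Shaw \cite{CBS}. For $0\neq\alpha\in\Z_{\geq0}^I$ and $\theta\in\Z^I$ with $\theta\cdot\alpha=0$, the {\em multiplicative quiver variety} $\Mq$ is the moduli space of $\theta$-semistable $\Lambda^q$-modules of dimension $\alpha$ \cite{CBS,Yamakawa}. These spaces contain character varieties of punctured surfaces as open subsets.

\subsection{Results}
The stable locus $\Ms$ is the base of a principal bundle for the group $\G=\big(\prod_iGL(\alpha_i)\big)/\C^\times$. Every Zariski open subset $U\subseteq \Ms$ therefore has a characteristic map
\[
\kappa: H^*(B\G,\Q)\longrightarrow H^*(U,\Q),
\]
whose image is the ring of {\em tautological classes}. By \cite[Th\'eor\`eme~9.1.1]{HodgeIII}, this image lies in the pure cohomology $PH^*(U)=\bigoplus_kW_kH^k(U,\Q)$. We give a short proof of the opposite inclusion, which is the main theorem of \cite{MN}.

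\begin{thm}[{\cite[Theorem~1.1]{MN}}]\label{main thm}
\mbox{}
\begin{enumerate}
\item For every connected open subset $U\subseteq\Ms$, the image of $\kappa$ is $PH^*(U)$.
\item In particular, if $\Mq$ is connected and equal to its stable locus, then $H^*(B\G,\Q)$ maps onto $PH^*\big(\Mq\big)$.
\end{enumerate}
\end{thm}

The quiver with one vertex and $g$ loops gives the following case.

\begin{corollary}[\cite{Shende,MN}]\label{character var}
Let $q$ be a primitive $r$th root of unity and let $g\geq1$. Every pure class on the twisted character variety
\[
\Big\{(a_j,b_j)\in GL_r^{2g}\ \Big|\ \prod_{j=1}^g a_jb_ja_j\inv b_j\inv=q\Big\}\Big/PGL_r
\]
is tautological.
\end{corollary}

Shende \cite{Shende} obtained Corollary \ref{character var} by computing the weights of the generators that Markman \cite{Markman} had found on the moduli space of Higgs bundles. Komyo \cite{Komyo} studied generic character varieties of genus zero by Morse theory. Schiffmann and Vasserot \cite{SV} have recently determined the graded dimension of the pure cohomology in Corollary \ref{character var}, proving the purity conjecture of \cite{HRV}. For Nakajima quiver varieties, tautological generation is the main result of \cite{MNKirwan}, and it is extended to BPS cohomology in \cite{DH,SV}. To our knowledge, \cite{MN} is the only earlier treatment of Theorem \ref{main thm} in general. We do not discuss its companion theorem on derived categories.

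\subsection{Method of Proof}
The outline is due to McGerty and Nevins \cite{MNKirwan,MN}, who adapted the diagonal method of \cite{ES,Beauville,KW,Markman} to this setting. One compactifies using representations of an acyclic quiver, expresses a correspondence with the compactification as a Chern class of a three-term complex, and uses Deligne's theorem that pure classes extend. We use no result of \cite{MNKirwan,MN}, and we simplify the argument in three ways.

The main change is the choice of quiver. In \cite{MN} the multiplicative relation is homogenized to a relation of degree $2|\Omega|$, and the complex is studied through a bimodule complex over the resulting graded algebra and its dual. Here each partial product of the relation is a separate arrow of a quiver with three layers. The complex is then given by two explicit formulas, and its kernel and cokernel are computed directly in Proposition \ref{prop:complex}. This also avoids a difficulty on the boundary in \cite{MN}, described in Remark \ref{rem:boundary}.

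Second, we add one framing vector, as in the smooth models of Engel and Reineke \cite{ER}. This deals both with strictly semistable points on the boundary and with the possible absence of a universal family on $U$. The cost is that $U$ is replaced by a bundle of projective spaces over it. No stacks or partial desingularizations are needed.

Third, it is enough to identify the Chern class up to a positive multiple. This variant of Markman's formula \cite[Lemma~4]{Markman} follows quickly from the Thom--Porteous formula. Its hypotheses concern only closed points, so no scheme-theoretic supports have to be computed.

The outside inputs are King's moduli spaces, resolution of singularities, the Thom--Porteous formula and basic mixed Hodge theory. We also quote the smoothness of $\Ms$, which is reproved in Remark \ref{rem:smooth}.

\subsection{Notation}
We work over $\C$, and cohomology has rational coefficients. For $I$-graded vector spaces, $\Hom_I$ denotes the space of graded maps and $\dim$ is the total dimension. A map between two graded pieces is extended by zero to the other pieces. The parameter $q$ acts by $q_i$ on the $i$th piece. Statement numbers in \cite{MN} refer to its arXiv version.

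\section{Quivers and Partial Products}
\subsection{The Multiplicative Preprojective Relation}
The double $\Qdbl$ of $Q$ has arrow set $H=\Omega\sqcup\Omega^*$, source and target maps $s,t$, and an involution $h\mapsto h^*$ that reverses arrows. Put $\epsilon=1$ on $\Omega$ and $\epsilon=-1$ on $\Omega^*$. Fix any ordering $H=\{h_1,\dots,h_n\}$.

Let $V=\bigoplus_iV_i$ with $V_i=\C^{\alpha_i}$. For a representation $x=(x_h:V_{s(h)}\to V_{t(h)})_{h\in H}$ of $\Qdbl$, put $g_h=1+x_hx_{h^*}\in\Hom_I(V,V)$. When all the $g_h$ are invertible, define the partial products
\[
m_0=1,\qquad m_k=g_{h_1}^{\epsilon(h_1)}\cdots g_{h_k}^{\epsilon(h_k)}\quad(1\leq k\leq n).
\]
The scheme $\Rep(\Lambda^q,\alpha)$ is defined by the invertibility of the $g_h$ and the equation $m_n=q$. (The opposite convention for composing paths amounts to reversing $Q$.)

The following notation absorbs the signs. Given any sequence $u_0,\dots,u_n$ and an arrow $h=h_k$, set
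\[
(u_h^-,u_h^+)=\begin{cases}(u_{k-1},u_k)&\text{if }\epsilon(h)=1,\\ (u_k,u_{k-1})&\text{if }\epsilon(h)=-1.\end{cases}
\]
The sequence is constant if and only if $u_h^+=u_h^-$ for all $h$. For a sequence of vectors,
\begin{equation}\label{telescope}
\sum_{h\in H}\epsilon(h)(u_h^+-u_h^-)=u_n-u_0.
\end{equation}
The definitions give
\begin{equation}\label{basic}
m_h^+=m_h^-g_h,\qquad g_hx_h=x_hg_{h^*}.
\end{equation}

\subsection{The Layered Quiver}
\begin{defn}
The {\em layered quiver} $Q\lay$ has vertex set $I\times(\{0\}\sqcup H\sqcup\{2\})$. We specify its arrows by describing a representation $W$. It consists of $I$-graded spaces $W^0$, $W^h$ $(h\in H)$ and $W^2$, with maps
\[
\xymatrix@C=4em@R=1.5em{&W^h\ar[dr]^{B_h,\ Y_{h^*}}&\\ W^0\ar[ur]^{A_h,\ X_h}\ar[rr]_{M_0,\dots,M_n}&&W^2.}
\]
The maps $A_h$, $B_h$ and $M_k$ are graded, while
\[
X_h:W^0_{s(h)}\to W^h_{t(h)},\qquad Y_h:W^{h^*}_{s(h)}\to W^2_{t(h)}.
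\]
We call $W$ {\em admissible} if $M_n=qM_0$ and, for all $h\in H$,
\begin{equation}\label{relations}
B_hA_h=M_h^-,\qquad Y_hX_{h^*}=M_h^+-M_h^-,\qquad B_hX_h=Y_hA_{h^*}.
\end{equation}
\end{defn}

The quiver $Q\lay$ has no oriented cycles. To $x\in\Rep(\Lambda^q,\alpha)$ we attach the representation $x\lay$ with $W^0=W^h=W^2=V$ and
\[
A_h=1,\qquad X_h=x_h,\qquad B_h=m_h^-,\qquad Y_h=m_h^-x_h,\qquad M_k=m_k.
\]
It is admissible by \eqref{basic}. We write $\alpha\lay$ for its dimension vector. The same formulas apply to families of representations on vector bundles.

\section{Stability and Compactification}
\subsection{Moduli of Representations}
Let $\Gamma$ be a finite quiver, $\beta\neq0$ a dimension vector, and $\vartheta$ an integral linear form on dimension vectors with $\vartheta(\beta)=0$. A representation of dimension $\beta$ is {\em semistable} if $\vartheta(S)\geq0$ for all proper nonzero subrepresentations $S$, and {\em stable} if these inequalities are strict. We use the following standard facts from \cite{King}; the principal bundle assertion uses Luna's slice theorem \cite{Luna}.

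\begin{prop}\label{King}
\mbox{}
\begin{enumerate}
\item A nonzero homomorphism, in either direction, between a stable and a semistable representation of dimension $\beta$ is an isomorphism. The endomorphisms of a stable representation are scalars.
\item The stable locus in $\Rep(\Gamma,\beta)$ is open. It is a principal bundle for $\big(\prod_jGL(\beta_j)\big)/\C^\times$ over a quasiprojective moduli space.
\item Suppose that $\Gamma$ has no oriented cycles, some $\beta_j$ equals $1$, and every semistable representation of dimension $\beta$ is stable. Then this moduli space is projective and carries a universal family.
\end{enumerate}
\end{prop}

Since $g_h\inv$ is a polynomial in $g_h$, the $\Lambda^q$-submodules of $x$ are its $\Qdbl$-subrepresentations. The principal $\G$-bundle over $\Ms$ is thus a restriction of the bundle in (2) for $\Qdbl$. By \cite[Theorem~1.10]{CBS}, or Remark \ref{rem:smooth} below, $\Ms$ is smooth of pure dimension
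\begin{equation}\label{dimension}
d=\sum_{h\in H}\alpha_{s(h)}\alpha_{t(h)}-2\sum_{i\in I}\alpha_i^2+2.
\end{equation}

Following the idea of \cite{MNKirwan,MN}, we extend $\theta$ by putting large weights on the outer layers. Fix an integer $T>\sum_i|\theta_i|\alpha_i$ and set
\[
\theta\lay(S)=\theta(S^0)+T\,(\dim S^2-\dim S^0).
\]

\begin{lemma}\label{lem:stable}
If $x\in\Rep(\Lambda^q,\alpha)$ is $\theta$-stable, then $x\lay$ is $\theta\lay$-stable.
\end{lemma}
\begin{proof}
Let $S\subset x\lay$ be a proper nonzero subrepresentation. The maps $M_0$, $A_h$ and $B_h$ give $S^0\subseteq S^2$, $S^0\subseteq S^h$ and $\dim S^h\leq\dim S^2$. If $S^0\neq S^2$, then $\theta\lay(S)>0$ by the choice of $T$. Otherwise $S^0=S^h=S^2$ for all $h$. The maps $X_h$ then show that $S^0$ is a proper nonzero subrepresentation of $x$, so $\theta\lay(S)=\theta(S^0)>0$.
\end{proof}

\subsection{A Projective Bundle and its Compactification}\label{sec:bundle}
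Let $U\subseteq\Ms$ be nonempty, open and connected, and let $R\subseteq\Rep(\Lambda^q,\alpha)$ be the principal $\G$-bundle over $U$. Choose $o\in I$ with $\alpha_o>0$, and let $\bP$ be the projective space of lines $\ell\subseteq V_o$. Form the associated bundle
\[
\pi:P=(R\times\bP)/\G\longrightarrow U.
\]
The morphism $\pi$ is smooth and projective, with relatively ample anticanonical bundle. Hence $P$ is a smooth connected quasiprojective variety.

Scalars act trivially on the bundles over $\bP$ with fibers $\Hom(\ell,V_i)$. These bundles are therefore $\G$-equivariant, and they define vector bundles $\cV_i$ on $P$. The maps $x_h$ make $\cV=\bigoplus_i\cV_i$ a family of $\Lambda^q$-modules, whose fiber $\cV_p$ represents $\pi(p)$. The inclusion $\ell\subseteq V_o$ gives a nowhere vanishing section $v$ of $\cV_o$.

\begin{prop}\label{prop:compactification}
There are a smooth projective variety $\Pbar$, containing $P$ as a dense open subset, and a family $\cW$ of representations of $Q\lay$ on vector bundles over $\Pbar$, such that:
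\begin{enumerate}
\item every fiber $\cW_y$ is admissible and $\theta\lay$-semistable of dimension $\alpha\lay$;
\item for $p\in P$ and $y\in\Pbar$, we have $\cW_y\cong\cV_p\lay$ if and only if $y\in P$ and $\pi(y)=\pi(p)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the framing construction of \cite{ER}. Add to $Q\lay$ a vertex of dimension $1$ and an arrow from it to $(o,0)$. A representation is now a pair $(W,w)$ with $w\in W^0_o$. A subrepresentation is given by a subrepresentation $S\subseteq W$ and a dimension $\delta\in\{0,1\}$ at the new vertex, where $w\in S$ if $\delta=1$. Let $D$ be the sum of the entries of $\alpha\lay$, and put
\[
\vartheta(S,\delta)=(D+1)\,\theta\lay(S)+(\dim S-D\delta).
\]
The second summand has absolute value at most $D$, and it vanishes only for the zero and the full subrepresentation. Consequently every semistable pair is stable, and its underlying $W$ is semistable. Moreover, $(W,w)$ is stable whenever $W$ is stable and $w\neq0$. Indeed, a proper nonzero subrepresentation then has either $0\neq S\neq W$, or $S=W$ and $\delta=0$, and $\vartheta$ is positive in both cases.

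By Proposition \ref{King}(3), stable pairs have a projective fine moduli space $N$. By Lemma \ref{lem:stable}, the family $(\cV\lay,v)$ defines a morphism $P\to N$. Take the closure of its graph in $P'\times N$, where $P'$ is any projective compactification of $P$. Let $\Pbar$ be a projective resolution of this closure that is an isomorphism over $P$ \cite{Hironaka}. Define $\cW$ by pulling back the universal family from $N$ and forgetting the framing. Then $\cW_p\cong\cV_p\lay$ for $p\in P$. Since admissibility is a closed condition, we obtain (1), as well as the ``if'' part of (2).

Now suppose that $\cW_y\cong\cV_p\lay$. The maps $A_h$ are then invertible near $y$. After trivializing $\cW^0$ near $y$, the maps $A_h\inv X_h$ define a continuous map $z\mapsto x(z)$ from a neighborhood of $y$ to $\Rep(\Qdbl,\alpha)$. The point $x(y)$ lies in $R$ over $\pi(p)$, and for $z\in P$ the point $x(z)$ lies in $R$ over $\pi(z)$. Choose a sequence $z_j\in P$ converging to $y$ in the classical topology. Then $\pi(z_j)\to\pi(p)$ in $U$. As $\pi$ is proper, a subsequence of $(z_j)$ converges in $P$. Hence $y\in P$ and $\pi(y)=\pi(p)$.
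\end{proof}

\section{The Three-Term Complex}
Let $x\in\Rep(\Lambda^q,\alpha)$, and let $W$ be a finite-dimensional admissible representation of $Q\lay$. No structure map of $W$ is assumed to be invertible. Define
\begin{equation}\label{complex}
\Hom_I(V,W^0)\xrightarrow{\ \partial_0\ }\bigoplus_{h\in H}\Hom\big(V_{s(h)},W^h_{t(h)}\big)\xrightarrow{\ \partial_1\ }\Hom_I(V,W^2)
\end{equation}
by
\[
(\partial_0f)_h=X_hf-A_hfx_h,\qquad
\partial_1\psi=\sum_{h\in H}\epsilon(h)\,\big(B_h\psi_hx_{h^*}+Y_h\psi_{h^*}\big)(m_h^+)\inv.
\]
The model is the cochain complex of a cellular sheaf on a closed surface. The three layers play the roles of vertices, edges and faces, and part (3) below plays the role of Poincar\'e duality.

\begin{prop}\label{prop:complex}
We have:
\begin{enumerate}
\item $\partial_1\partial_0=0$;
\item $\ker\partial_0\cong\Hom_{Q\lay}(x\lay,W)$;
\item $(\coker\partial_1)^*\cong\Hom_{Q\lay}(W,x\lay)$.
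\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\psi=\partial_0f$ and put $u_k=M_kfm_k\inv$. By \eqref{relations} and \eqref{basic},
\begin{equation}\label{key}
\begin{split}
B_h\psi_hx_{h^*}+Y_h\psi_{h^*}
&=(B_hX_h-Y_hA_{h^*})fx_{h^*}+Y_hX_{h^*}f-B_hA_hfx_hx_{h^*}\\
&=M_h^+f-M_h^-fg_h\\
&=(u_h^+-u_h^-)\,m_h^+.
\end{split}
\end{equation}
Thus $\partial_1\psi=u_n-u_0$ by \eqref{telescope}. This vanishes because $M_n=qM_0$ and $m_n=q$.

(2) The component $f:V\to W^0$ of a homomorphism $x\lay\to W$ lies in $\ker\partial_0$, and the other components must be $A_hf$ and $M_0f$. Conversely, suppose that $\partial_0f=0$. By \eqref{key}, all the $u_k$ equal a single map $u$. The triple $(f,(A_hf)_h,u)$ intertwines the arrows $A_h$, $X_h$ and $M_k$ by construction. It intertwines $B_h$ and $Y_h$ because
\[
B_h(A_hf)=M_h^-f=u\,m_h^-,\qquad Y_h(A_{h^*}f)=B_hX_hf=B_hA_hfx_h=u\,m_h^-x_h.
\]

(3) The trace pairing identifies the dual of $\Hom_I(V,W^2)$ with $\Hom_I(W^2,V)$. For $\phi$ in the latter space, put
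\[
\phi^h=(m_h^-)\inv\phi B_h:W^h\to V,\qquad \chi_k=m_k\inv\phi M_k:W^0\to V.
\]
Collecting the two terms that contain $\psi_{h^*}$ gives
\[
\tr(\phi\,\partial_1\psi)=\sum_{h\in H}\epsilon(h)\tr\Big(\big((m_h^+)\inv\phi Y_h-x_hg_{h^*}\inv\phi^{h^*}\big)\psi_{h^*}\Big).
\]
By \eqref{basic} we have $m_h^+x_hg_{h^*}\inv=m_h^-x_h$. So $\phi$ annihilates the image of $\partial_1$ if and only if
\begin{equation}\label{Y equation}
\phi Y_h=m_h^-x_h\phi^{h^*}\qquad\text{for all }h\in H.
\end{equation}
If $\phi$ is the component on $W^2$ of a homomorphism $W\to x\lay$, then the other components must be $\phi^h$ and $\chi_0$, and \eqref{Y equation} holds.

Conversely, assume \eqref{Y equation}. The first relation in \eqref{relations} gives $\phi^hA_h=\chi_h^-$. The third gives
\begin{equation}\label{X equation}
\phi^hX_h=(m_h^-)\inv\phi Y_hA_{h^*}=x_h\phi^{h^*}A_{h^*}=x_h\chi_{h^*}^-.
\end{equation}
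The second, together with \eqref{Y equation} and with \eqref{X equation} for $h^*$, gives
\[
m_h^+\chi_h^+=\phi M_h^-+\phi Y_hX_{h^*}=m_h^-(1+x_hx_{h^*})\chi_h^-=m_h^+\chi_h^-.
\]
Hence all the $\chi_k$ equal a single map $\chi$. The triple $(\chi,(\phi^h)_h,\phi)$ intertwines $B_h$ and $M_k$ by definition, $A_h$ because $\phi^hA_h=\chi$, and $Y_h$ and $X_h$ by \eqref{Y equation} and \eqref{X equation}. It is therefore a homomorphism $W\to x\lay$.
\end{proof}

\begin{remark}\label{rem:smooth}
The proposition recovers the smoothness statement of \cite{CBS}. Since $\det g_h=\det g_{h^*}$, the map $x\mapsto m_n$ takes values in the smooth hypersurface $\{\det=1\}\subset\prod_iGL(V_i)$. At $x\in\Rep(\Lambda^q,\alpha)$ its logarithmic differential is
\[
(dm_n)\,m_n\inv=\sum_{h\in H}\epsilon(h)\,m_h^-\,(dg_h)\,(m_h^+)\inv,
\]
which is $\partial_1$ for $W=x\lay$. If $x$ is stable, then $x\lay$ has only scalar endomorphisms, so $\partial_1$ has corank one. Thus $m_n$ is a submersion to the hypersurface at $x$. Dividing its fiber over $q$ by $\G$ gives smoothness and \eqref{dimension}.
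\end{remark}

\begin{remark}\label{rem:boundary}
The counterpart of (3) for the homogenized algebra is Proposition~5.4(1) in the arXiv version of \cite{MN}. As stated there, it fails at some boundary points. In the notation of that paper, take one vertex with two loops $a_1,a_2$, and $\alpha=q=1$. Let $W$ be the truncated graded module that is one-dimensional in each degree, on which $a_2$ acts by $1$ and $t,a_1,a_1^*,a_2^*$ act by $0$. It is stable. Letting $t$ act by a small nonzero scalar exhibits it as a limit of modules coming from $\Lambda^q$.

Every term of the second differential in \cite{MN} contains three operators on $W$, at most one of which is $a_2$. That differential is therefore zero, and its cokernel is one-dimensional. However, a homomorphism from $W$ to a module coming from $\Lambda^q$ vanishes in degree $0$, where $t$ acts injectively on the target. It is then zero, because $W$ is generated in degree $0$. This example concerns only the auxiliary proposition, and it is not used below.
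\end{remark}

\section{Chern Classes and Pure Cohomology}
\subsection{Two Classical Results}
Let $\fX$ be a smooth connected quasiprojective variety.

\begin{prop}[{Deligne \cite[Section~3.2, especially Corollaire~3.2.17]{HodgeII}}]\label{Deligne}
For every smooth projective compactification $\overline{\fX}$ of $\fX$, the image of $H^*(\overline{\fX})\to H^*(\fX)$ is $PH^*(\fX)$. Pullback along a morphism of smooth varieties preserves pure classes.
\end{prop}

In particular, $PH^*(\fX)$ is a subring. It contains the classes of algebraic cycles, as one sees by taking closures, and so it contains the Chern classes of algebraic vector bundles.

\begin{prop}[{Thom--Porteous \cite[Theorem~14.4]{Fulton}}]\label{Porteous}
Let $E\to F$ be a map of vector bundles on $\fX$. Suppose that the set $Z$ of points where it is not injective is irreducible of codimension $c=\rk F-\rk E+1\geq1$. Then $c_c(F-E)$ is a positive multiple of $[Z]$.
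\end{prop}

\subsection{A Variant of Markman's Formula}
The next lemma should be compared with \cite[Lemma~4]{Markman}, which determines the multiple under stronger, scheme-theoretic hypotheses.

\begin{lemma}\label{lem:Chern}
Let $C^0\xrightarrow{\partial_0}C^1\xrightarrow{\partial_1}C^2$ be a complex of vector bundles on $\fX$, and put $\xi=[C^1]-[C^0]-[C^2]$. Let $Z\subset\fX$ be an irreducible closed subvariety of codimension $d=\rk\xi+2\geq1$. Suppose that the fiberwise kernel of $\partial_0$ and cokernel of $\partial_1$ are zero outside $Z$ and one-dimensional at every point of $Z$. Then $c_d(\xi)\in H^{2d}(\fX)$ is a positive multiple of $[Z]$.
\end{lemma}
\begin{proof}
Removing a closed subset of complex codimension greater than $j$ does not change $H^{2j}(\fX)$. On $\fX\smallsetminus Z$, the class $\xi$ is represented by the vector bundle $\ker\partial_1/\on{im}\partial_0$ of rank $d-2$. Hence $c_{d-1}(\xi)$ vanishes there, and so it vanishes on $\fX$.

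Fix $z\in Z$. Some twist of $C^2$ by a line bundle is globally generated. So there are a line bundle $L$ and a map $\sigma:L\to C^2$ such that
\[
(\partial_1,\sigma):C^1\oplus L\longrightarrow C^2
\]
is surjective at $z$. The locus where this map is not surjective is a proper closed subset of $Z$. It has codimension greater than $d$, so we may remove it from $\fX$.

The kernel $K$ of $(\partial_1,\sigma)$ is now a vector bundle, with $[K]-[C^0]=\xi+[L]$. The map $(\partial_0,0):C^0\to K$ fails to be injective exactly on $Z$, which has codimension $d=\rk K-\rk C^0+1$. By Proposition \ref{Porteous}, a positive multiple of $[Z]$ equals
\[
c_d(\xi+[L])=c_d(\xi)+c_{d-1}(\xi)\,c_1(L)=c_d(\xi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}
Part (2) is a special case of part (1), for which we must show that $PH^*(U)\subseteq\on{im}\kappa$. We may assume that $U$ is nonempty. We may also assume that $d\geq1$, since otherwise $U$ is a point. Take $\pi:P\to U$, $\cV$, $\Pbar$ and $\cW$ as in Section \ref{sec:bundle}, and let
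\[
Z=P\times_UP\subset P\times\Pbar.
\]
This subvariety is smooth, connected and of codimension $d$. It is closed because it is proper over the first factor.

Applied to $\cV$ on the first factor and $\cW$ on the second, \eqref{complex} defines a complex of vector bundles on $P\times\Pbar$. Its class $\xi$ has rank $d-2$ by \eqref{dimension}. By Proposition \ref{prop:complex}, its kernel and the dual of its cokernel at $(p,y)$ are
\[
\Hom_{Q\lay}(\cV_p\lay,\cW_y)\qquad\text{and}\qquad\Hom_{Q\lay}(\cW_y,\cV_p\lay).
\]
Here $\cV_p\lay$ is stable and $\cW_y$ is semistable. By Propositions \ref{King}(1) and \ref{prop:compactification}(2), both spaces are zero outside $Z$ and one-dimensional on $Z$. Lemma \ref{lem:Chern} shows that $[Z]$ is a rational multiple of $c_d(\xi)$.

The bundle $\pi$ is pulled back from $E\G\times_\G\bP\to B\G$. Let $\cT\subseteq H^*(P)$ be the image of $H^*(E\G\times_\G\bP)$. This subring contains the Chern classes of the $\cV_i$ and the Euler class $e$ of the relative tangent bundle of $\pi$, since these bundles come from $\G$-equivariant bundles on $\bP$. Integration along the fiber commutes with pullback, and $\bP$ has Euler characteristic $\alpha_o$. Therefore
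\begin{equation}\label{push}
\pi_*\cT\subseteq\on{im}\kappa,\qquad\pi_*(e\cup\pi^*\gamma)=\alpha_o\gamma\quad\text{for all }\gamma\in H^*(U).
\end{equation}
Each term of our complex is a sum of external tensor products of a bundle $\cV_i^*$ with a bundle on $\Pbar$. By the splitting principle,
\[
[Z]=\sum_j\tau_j\times\omega_j\qquad\text{with }\tau_j\in\cT,\quad \omega_j\in H^*(\Pbar).
\]

Now let $\gamma\in PH^*(U)$. By Proposition \ref{Deligne}, the class $\alpha_o\inv\, e\cup\pi^*\gamma$ is pure and is the restriction of some $\eta\in H^*(\Pbar)$. By \eqref{push} and base change for $Z=P\times_UP$,
\[
\pi^*\gamma=\pi^*\pi_*(\eta|_P)=(\on{pr}_1)_*\big([Z]\cup\on{pr}_2^*\eta\big)=\sum_j\Big(\int_{\Pbar}\omega_j\cup\eta\Big)\,\tau_j\ \in\ \cT.
\]
Using \eqref{push} once more, we conclude that $\gamma=\alpha_o\inv\,\pi_*(e\cup\pi^*\gamma)\in\on{im}\kappa$.\hfill\qedsymbol

\subsection{Proof of Corollary \ref{character var}}
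Take one vertex with loops $l_1,\dots,l_g$, the ordering $l_1,l_1^*,\dots,l_g,l_g^*$ of $H$, and $\alpha=r$, $\theta=0$. On the open set where all the $x_{l_j}$ are invertible, make the standard substitution $a_j=x_{l_j}$, $b_j=x_{l_j}\inv+x_{l_j^*}$. Then $g_{l_j}=a_jb_j$ and $g_{l_j^*}=b_ja_j$, so $m_n=q$ becomes the equation of the twisted character variety. Taking determinants on a subrepresentation of dimension $k$ gives $q^k=1$, so every solution is simple. The twisted character variety is thus an open subset of $\Ms$. It is connected by \cite{HRV}, and Theorem \ref{main thm} applies.\hfill\qedsymbol

\end{document}
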